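# Sharp Collapse Threshold and Edge Localization of Matter-Wave Solitons on a Möbius Strip

Claude

*Autonomous unpublished manuscript*

## Abstract

We analyze the Gross-Pitaevskii equation with attractive nonlinearity on a curved Möbius strip (MS) of radius $r$ and half-width $w$. For this model, Luo *et al.* numerically found stable ground-state (GS) solitons at $r=2$, $w=1$. For every $w\le r/2$ we prove a Gagliardo-Nirenberg inequality on the MS in which both the leading constant and the curvature correction are optimal. It implies that GS solitons exist if and only if the norm $N$ is strictly below the Townes value $N_{\rm TS}$, and it gives the exact energy at the threshold. Every GS is spectrally stable, and the GSs of each norm form an orbitally stable set. We then resolve the end of the family, where the chemical potential $\mu\to-\infty$. There the GS is unique, nonlinearly stable, and approaches the outermost point of the *edge* of the MS. We determine its distance from the edge and the law $N_{\rm TS}-N\propto|\mu|^{-3/2}\ln|\mu|$, with exact coefficients. The main new tool is an explicit stability estimate for the Townes soliton among radial functions.

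## I. Introduction

Two-dimensional Bose-Einstein condensates with attractive interactions support Townes solitons (TSs), all of which have the same norm $N_{\rm TS}\approx5.85$ and are unstable [1,2]. Confinement removes this degeneracy. Ground states (GSs) with $N<N_{\rm TS}$ are well understood in a flat disk [3,4] and in trapping potentials [5].

Luo *et al.* [6] introduced the corresponding model on a Möbius strip (MS); see also the review [7]. For one aspect ratio, their finite-element and variational calculations produced a GS family whose norm tends to $N_{\rm TS}$. They inferred its stability from the Vakhitov-Kolokolov (VK) criterion and from computed spectra. Such calculations cannot decide whether a GS survives at $N=N_{\rm TS}$, or which sign $dN/d\mu$ has as it tends to zero.

The general theory does not decide these questions either. Narrow solitons select the point farthest from the wall in a flat domain [8], and a maximum of the scalar curvature on a closed manifold [9]. On the MS the two mechanisms compete, because the Gaussian curvature is largest on the edge. Negative curvature by itself does not keep the norm subcritical: in three-dimensional hyperbolic space, all positive solitons of the critical equation have norms above the flat value [10]. The optimal leading Gagliardo-Nirenberg (GN) constant on closed manifolds is known [11], but the threshold is governed by the second constant.

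The closest results on concentration at a wall concern flat domains with a potential whose minimum lies on the boundary, where logarithmic rates also occur (see [12] and the survey in [13]). For a related model, Ref. [14] notes that the known uniqueness methods do not cover boundary concentration.

Here we prove the existence and stability of the GS family for all $w\le r/2$, find the optimal second GN constant, and obtain uniqueness and sharp asymptotics near the threshold. The curvature correction is small, so its optimality requires a stability estimate for the planar GN inequality with a known constant. The estimate of Carlen, Frank and Lieb [15] has a non-explicit constant, while the constructive estimates of Ref. [16] concern other exponents, for which the optimizer is elementary.

Section II introduces the model and states the results. The stability estimate for the TS is derived in Sec. III and transferred to the MS in Sec. IV. Existence and stability are treated in Sec. V, and the vicinity of the threshold in Sec. VI. Section VII is a summary. Two appendices contain the technical steps.

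## II. The model and the main results

We use the MS of Ref. [6], with the transverse coordinate $s=wv\in[-w,w]$. The strip $\Sigma$ is defined by the identification $(u,s)\sim(u+2\pi,-s)$ and the metric

$$
\lambda^2du^2+ds^2,\qquad \lambda^2=r^2+2rs\cos\frac u2+s^2\Big(\cos^2\frac u2+\frac14\Big).\tag{1}
$$

The Gross-Pitaevskii equation is

$$
i\partial_t\Psi=-\tfrac12\Delta\Psi-|\Psi|^2\Psi,\qquad \Psi|_{\partial\Sigma}=0,\tag{2}
$$

where $\Delta$ is the Laplace-Beltrami operator. Stationary states have the form $\Psi=e^{-i\mu t}\psi$. The norm and energy are

$$
N=\int|\psi|^2,\qquad E=\frac12\int\big(|\nabla\psi|^2-|\psi|^4\big).\tag{3}
$$

Integrals without a differential are taken with respect to area, on $\Sigma$ or on the plane as appropriate.

Let $e(N)$ be the infimum of $E$ over $H^1_0(\Sigma)$ at fixed $N$. A *GS* is a function attaining it. A *least-action state* is a nonzero stationary state with the smallest $E-\mu N$ at a given $\mu$. By the strong maximum principle, states of both kinds are positive up to a constant phase.

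The Gaussian curvature is $-\partial_s^2\lambda/\lambda=-\kappa$, where

$$
\kappa=\frac{r^2}{4\lambda^4}.\tag{4}
$$

The maximum $\Lambda^2=r^2+2rw+5w^2/4$ of $\lambda^2$ is attained only at the edge point $p_0=(0,w)$. Near that point,

$$
\begin{gathered}
\kappa(u,w-d)=\kappa_0+\kappa_1d+\kappa_2u^2+O(d^2+du^2+u^4),\\
\kappa_0=\frac{r^2}{4\Lambda^4},\qquad \kappa_1=\frac{4r+5w}{\Lambda^2}\kappa_0,\qquad \kappa_2=\frac{w(r+w)}{2\Lambda^2}\kappa_0 .
\end{gathered}\tag{5}
$$

The TS profile $Q(\rho)$ is the positive decaying solution of $\Delta Q=Q-Q^3$ in the plane. We use the following known facts [2,17]. Up to translations, $Q$ is unique, radial and decreasing. The kernel of $-\Delta+1-3Q^2$ is spanned by $\partial_1Q$ and $\partial_2Q$. At infinity, $Q\sim q\rho^{-1/2}e^{-\rho}$ with $q>0$, and $Q'/Q\to-1$. Furthermore,

$$
\int|\nabla Q|^2=\int Q^2=\frac12\int Q^4=2N_{\rm TS},\tag{6}
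$$

and every real nonzero $f\in H^1(\mathbb R^2)$ obeys the GN inequality

$$
\delta[f]\equiv\int|\nabla f|^2-N_{\rm TS}\frac{\int f^4}{\int f^2}\ge0.\tag{7}
$$

The coupling of the soliton to the curvature is measured by

$$
\gamma=\frac{\int\rho^2Q'^2}{4\int Q^2}.\tag{8}
$$

**Theorem 1.** *Let $0<w\le r/2$.*

*(a) Every nonzero $\psi\in H_0^1(\Sigma)$, with norm $N$, satisfies*

$$
\int|\nabla\psi|^2\ \ge\ \frac{N_{\rm TS}}{N}\int|\psi|^4+\gamma\kappa_0N+\frac{2\kappa_0^2N^3}{9\pi\int|\psi|^4}.\tag{9}
$$

*Neither $N_{\rm TS}$ nor $\gamma\kappa_0$ can be increased, even if the last term is dropped.*

*(b) A GS exists if and only if $0<N<N_{\rm TS}$. At the threshold $e(N_{\rm TS})=\gamma\kappa_0N_{\rm TS}/2$, and above it $e(N)=-\infty$.*

*(c) Every GS is spectrally stable, and the set of GSs of a given norm is orbitally stable in $H^1_0$. Of two GSs, the one with the larger norm has the strictly smaller $\mu$. Moreover, $\mu\to-\infty$ as $N\to N_{\rm TS}$.*

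**Theorem 2.** *Let $r,w>0$ be arbitrary, and set $\varepsilon=(2|\mu|)^{-1/2}$. For all sufficiently negative $\mu$, the positive least-action state is unique, even in $u$, and smooth in $\mu$. As $\varepsilon\to0$ it approaches the TS of width $\varepsilon$ centered at $(u,s)=(0,w-\varepsilon h)$, where*

$$
\varepsilon^3h^{1/2}e^{2h}\to\frac{2\sqrt\pi\,q^2}{\gamma\kappa_1N_{\rm TS}},\qquad\text{so that}\quad h\sim\frac32\ln\frac1\varepsilon .\tag{10}
$$

*Its norm satisfies*

$$
1-\frac N{N_{\rm TS}}=\frac{\gamma\kappa_1}2\,\varepsilon^3\big[h-1+o(1)\big]\sim\frac{3\gamma\kappa_1}{8}\,\frac{\ln|\mu|}{(2|\mu|)^{3/2}},\tag{11}
$$

$$
\frac{dN}{d\mu}\sim-\frac32\gamma\kappa_1N_{\rm TS}\,\varepsilon^5h<0.\tag{12}
$$

*If $w\le r/2$ and $N<N_{\rm TS}$ is close enough to $N_{\rm TS}$, the GS belongs to this branch. It is then unique and orbitally stable up to a constant phase.*

For the strip of Ref. [6], $\kappa_0=16/37^2$ and $\kappa_1=832/37^3$. Published data for the TS [18] give $\gamma\approx0.40$ and $q\approx3.52$. These approximate values are not used in the proofs.

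## III. An explicit stability estimate for the Townes soliton

Let an overdot denote $\rho\,d/d\rho$, and set $Z=-\rho Q'/Q$, $Y=\dot Z$ and $P=\rho^2Q^2$. The equation for $Q$ gives

$$
Y=Z^2-\rho^2+P,\qquad \dot P=2P(1-Z),\qquad \dot Y=2Y+2Z(Y-Z-P).\tag{13}
$$

We also define

$$
\Phi=Z+\frac Y2,\qquad B(\rho)=\frac2{P(\rho)}\int_0^\rho\big[4\gamma-\Phi(t)\big]Q^2(t)\,t\,dt.\tag{14}
$$

In Appendix A we prove the pointwise bounds

$$
\big(Z-\tfrac13\big)Q^2\le3,\qquad 0\le B\le2.\tag{15}
$$

Throughout this section, $f\neq0$ is a real radial Lipschitz function with compact support. We write

$$
\eta=f/Q,\qquad \zeta=Q\eta'=f'+Zf/\rho ,
$$

and $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$.

### A. The deficit controls the distance from the TS

We use the sharp Sobolev inequality under the curvature-dimension condition $CD(3k,4)$ [19], which on an interval reads as follows. Suppose that $y(\tau)>0$ satisfies $y_{\tau\tau}+ky\le0$ with $k>0$, and let $\nu$ be the probability measure proportional to $y^3d\tau$. Then every Lipschitz $\eta$ obeys

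$$
\Big(\int\eta^4d\nu\Big)^{1/2}\le\int\eta^2d\nu+\frac1{2k}\int\eta_\tau^2\,d\nu.\tag{16}
$$

Reading a GN inequality as a Sobolev inequality on an auxiliary space is an idea found in Ref. [20]. The substitution and monotone function below are adapted from uniqueness proofs for radial solutions [21].

Take $d\tau=Q\,d\rho$ and $y=\rho^{1/3}Q$, so that $y^3d\tau=Q^4\rho\,d\rho$. Then $y_\tau=\rho^{-2/3}(\frac13-Z)$, and

$$
-\frac{y_{\tau\tau}}y=\frac{Y-\frac23Z+\frac29}{P}.
$$

For $G=\rho^{-2/3}Q^2\big(Y-\frac23Z+\frac29-kP\big)$, Eq. (13) gives

$$
\dot G=\rho^{4/3}Q^2\Big[(4k-2)\big(Z-\tfrac13\big)Q^2-\frac23-\frac4{27\rho^2}\Big].
$$

For $k=5/9$ the bracket is negative by (15). Since $G$ vanishes at infinity, $G>0$, and (16) applies with $k=5/9$. By (6) it takes the form

$$
\Big(4N_{\rm TS}\int f^4\Big)^{1/2}\le\int Q^2f^2+\frac9{10}\|\zeta\|^2 .
$$

Integration by parts gives $\int(|\nabla f|^2+f^2)=\|\zeta\|^2+\int Q^2f^2$. Multiply and dilate $f$ so that $\int f^2=2N_{\rm TS}$ and $\int f^4=4N_{\rm TS}$. The last two relations then yield

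$$
\delta[f]\ge\frac1{10}\|\zeta\|^2=\frac1{10}\int Q^2\,|\nabla(f/Q)|^2 .\tag{17}
$$

### B. The deficit controls the curvature term

Two further integrations by parts give

$$
\int\rho^2f'\zeta=\int\rho^2f'^2-\int\Phi f^2,\qquad 
\int B\rho f\zeta=\int(\Phi-4\gamma)f^2 .\tag{18}
$$

The second uses $f\zeta=\frac12Q^2(\eta^2)'$ and definition (14). Their sum is

$$
\int\rho^2f'^2-4\gamma\int f^2=\int\zeta\,(\rho^2f'+B\rho f).
$$

Put $D=\|\rho^2f'\|$ and $x=\|\rho f\|$. Since $\int\rho^3ff'=-2x^2$, we have

$$
D\ge2x,\qquad \|\rho^2f'+\rho f\|^2=D^2-3x^2 .\tag{19}
$$

As $|B-1|\le1$, it follows that

$$
\|\rho^2f'+B\rho f\|\le\sqrt{D^2-3x^2}+x\le\frac{2D}{\sqrt3}.
$$

The Cauchy-Schwarz inequality and (17) now give

$$
\Big(\int\rho^2f'^2-4\gamma\int f^2\Big)^2\le\frac{40}3\,\delta[f]\int\rho^4f'^2 .
$$

This inequality is invariant under multiplication and dilation of $f$, so the normalization may be dropped. It says that a quadratic polynomial has nonpositive discriminant. Thus, for every real $\theta$,

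$$
\delta[f]+\theta\int\rho^2f'^2+\frac{10}3\theta^2\int\rho^4f'^2\ \ge\ 4\gamma\theta\int f^2 .\tag{20}
$$

## IV. The sharp Gagliardo-Nirenberg inequality on the MS

### A. The isoperimetric inequality

Let $w\le r/2$. We claim that the perimeter $\ell$ and area $A$ of any smooth compact region $\Omega$ in the interior of $\Sigma$ satisfy

$$
\ell^2\ge F(A)\equiv4\pi A\Big(1+t+\frac{16}3t^2\Big),\qquad t=\frac{\kappa_0A}{4\pi}.\tag{21}
$$

The claim is scale invariant, so we set $r=1$ in its proof and take $|u|\le\pi$. The area of $\Sigma$ is at most $4\pi w\Lambda$, hence

$$
t\le\frac{w}{4(1+w)^3}\le\frac1{27}.
$$

In this range $F(A)<1.05\cdot4\pi A$. Also, $F(A)/A^2$ decreases, so $\sqrt F$ is subadditive.

*Disks.* Topping's inequality [22] states that a topological disk obeys

$$
\ell^2\ge4\pi A+2\int_0^A(A-A')\,\kappa_*(A')\,dA',
$$

where $\kappa_*$ is the increasing rearrangement, on the disk, of minus the Gaussian curvature.

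By (1), $\Lambda^2-\lambda^2\ge2\big(w-\max(s,0)\big)\ge w-s$. Therefore

$$
\frac\kappa{\kappa_0}=\frac{\Lambda^4}{\lambda^4}\ge1+\frac{2(\Lambda^2-\lambda^2)}{\Lambda^2}\ge1+\frac{2(w-s)}{\Lambda^2}.
$$

The set where $\kappa\le\kappa_0(1+x)$ thus has area at most $\pi x\Lambda^3\le\pi x/(4\kappa_0)$. This gives $\kappa_*(A')\ge\kappa_0+4\kappa_0^2A'/\pi$, and Topping's inequality becomes (21).

*Contractible boundaries.* Suppose that every component of $\partial\Omega$ is contractible, and hence bounds a disk. The maximal such disks are disjoint. Their complement is connected, contains $\partial\Sigma$ and misses $\partial\Omega$, so the disks cover $\Omega$. Now (21) follows because $\sqrt F$ is increasing and subadditive.

*Noncontractible boundaries.* In the remaining case, $\partial\Omega$ meets every ruling $u=\text{const}$. Almost every ruling crosses it transversally, and so meets $\Omega$ in a nonempty finite union of intervals $[s_j^-,s_j^+]$. Using $\lambda\ge1-w\cos(u/2)$, we get

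$$
\ell\ge\int_{-\pi}^\pi\sum_j\big[\lambda(u,s_j^-)+\lambda(u,s_j^+)\big]du\ge4\pi-8w .
$$

Since $\lambda$ is convex in $s$, its integral over each interval is at most $w[\lambda(u,s_j^-)+\lambda(u,s_j^+)]$. Hence $A\le w\ell$. For $w\le1/2$, the two bounds give

$$
\ell^2\ge2(4\pi-4)A>1.36\cdot4\pi A>F(A).
$$

This completes the proof of (21). Only the last case uses the restriction on $w$.

### B. Proof of Theorem 1(a)

By density and the bound $|\nabla|\psi||\le|\nabla\psi|$, it suffices to consider smooth $\psi\ge0$ supported in the interior of $\Sigma$. Let $A(c)$ be the area of $\{\psi>c\}$, and let $f$ be the radial decreasing function on the plane with the same distribution function.

The coarea formula, the Cauchy-Schwarz inequality and (21) give the Pólya-Szegő estimate

$$
\int|\nabla\psi|^2\ge\int_0^{\max\psi}\frac{F(A(c))}{-A'(c)}\,dc=\int\Big(1+\theta\rho^2+\frac{16}3\theta^2\rho^4\Big)f'^2,\qquad\theta=\frac{\kappa_0}4 .
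$$

The function $f$ is Lipschitz, because $-A'\ge\sqrt{4\pi A}/\max|\nabla\psi|$. Applying (20) and then (19), we obtain

$$
\int|\nabla\psi|^2-\frac{N_{\rm TS}}N\int\psi^4-\gamma\kappa_0N\ge2\theta^2\int\rho^4f'^2\ge\frac{\kappa_0^2}2\int\rho^2f^2 .
$$

For every $R>0$,

$$
R^2N-\int\rho^2f^2\le\int_{\rho<R}(R^2-\rho^2)f^2\le R^3\Big(\frac\pi3\int f^4\Big)^{1/2}.
$$

Optimizing in $R$ gives $\int\rho^2f^2\ge4N^3/(9\pi\int f^4)$, which proves (9).

To prove optimality, fix an interior point $p$ and set

$$
Q_p=\chi(d)\,Q(d/\varepsilon).\tag{22}
$$

Here $d$ is the geodesic distance from $p$, and $\chi$ is a smooth cutoff with small support, equal to $1$ near $0$. A geodesic circle of radius $d$ has length $2\pi d\,[1+\kappa(p)d^2/6+O(d^4)]$.

Multiplying the radial equation for $Q$ by $\rho^4Q'$ and integrating in $\rho$ gives $\int\rho^2Q'^2=\int\rho^2(2Q^2-Q^4)$. Hence

$$
\frac16\int\rho^2\Big(Q'^2+Q^2-\frac12Q^4\Big)=2\gamma N_{\rm TS}.\tag{23}
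$$

Let $\psi$ be the multiple of $Q_p$ with norm $N$. Expanding the three integrals with the help of (6) and (23), we find that, as $\varepsilon\to0$,

$$
\int|\nabla\psi|^2-\frac{N_{\rm TS}}N\int\psi^4\to\gamma\kappa(p)N,\qquad\int\psi^4\to\infty .\tag{24}
$$

Since $\kappa(p)$ may be arbitrarily close to $\kappa_0$, both constants are optimal. ∎

## V. Existence and stability of the GS solitons

We now prove parts (b) and (c) of Theorem 1. For $N\le N_{\rm TS}$, inequality (9) yields

$$
2E\ge\Big(1-\frac N{N_{\rm TS}}\Big)\int|\nabla\psi|^2,\qquad 2E\ge\gamma\kappa_0N+\frac{2\kappa_0^2N^3}{9\pi\int|\psi|^4}.\tag{25}
$$

*Existence.* Let $N<N_{\rm TS}$. Any sequence with norms tending to $N$ and energies tending to $e(N)$ is bounded in $H_0^1$ by (25). The embeddings into $L^2$ and $L^4$ are compact, so a subsequence converges weakly to a GS. Convergence of the energies makes the convergence strong.

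At $N=N_{\rm TS}$, Eq. (24) and the second bound in (25) show that $e=\gamma\kappa_0N_{\rm TS}/2$ and that this value is not attained. For $N>N_{\rm TS}$, Eq. (24) gives $E\to-\infty$.

*Orbital stability.* We consider $H_0^1$ solutions of (2) that conserve $N$ and $E$. For $N<N_{\rm TS}$ they cannot collapse, by (25). Following Cazenave and Lions [23], let the initial data $\Psi_n(0)$ approach the set of GSs of norm $N$. For any times $t_n$, the sequence $\Psi_n(t_n)$ is of the kind just considered, so it approaches that set as well.

*Spectral stability.* For a positive GS $\psi$, eigenmodes proportional to $e^{kt}$ satisfy

$$
k\alpha=L_-\beta,\qquad k\beta=-L_+\alpha,\qquad L_-=-\tfrac12\Delta-\mu-\psi^2,\qquad L_+=L_--2\psi^2 .
$$

Since $\psi>0$ and $L_-\psi=0$, we have $L_-\ge0$. Minimality gives $L_+\ge0$ on the orthogonal complement of $\psi$. If $k\ne0$, then $\alpha\neq0$, $\alpha\perp\psi$ and $\langle\beta,L_-\beta\rangle>0$. Therefore

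$$
0\le\langle\alpha,L_+\alpha\rangle=-\frac k{k^*}\langle\beta,L_-\beta\rangle ,
$$

which forces $\operatorname{Re}k=0$.

*Monotonicity.* For a GS $\psi$ with norm $N$ and any $N'\ne N$,

$$
e(N')\le E\Big[\sqrt{N'/N}\,\psi\Big]=e(N)+\mu(N'-N)-\frac12\Big(\frac{N'}N-1\Big)^2\int\psi^4 .
$$

Adding this inequality to its counterpart for a GS with norm $N'$ gives $(\mu'-\mu)(N'-N)<0$. This is the VK condition in finite-difference form, valid along the whole family.

Finally, rescaling the amplitude of trial functions gives $\limsup e(N)\le e(N_{\rm TS})$ as $N\to N_{\rm TS}$. The second bound in (25) then forces $\int\psi^4\to\infty$. Hence $\mu N=e(N)-\frac12\int\psi^4\to-\infty$. ∎

## VI. The GS solitons near the collapse threshold

### A. The reduced action

Set $\mu=-1/(2\varepsilon^2)$ and $\psi=U/(\sqrt2\,\varepsilon)$. Then $4\varepsilon^2(E-\mu N)$ equals

$$
I(U)=\|U\|_\varepsilon^2-\frac1{2\varepsilon^2}\int U^4,\qquad\|U\|^2_\varepsilon=\int\big(|\nabla U|^2+\varepsilon^{-2}U^2\big).\tag{26}
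$$

Least-action states exist by compactness, and their action is $m(\varepsilon)=\inf_{U\ne0}\max_{c>0}I(cU)$.

Write the center of a soliton as $p=(\xi,w-\varepsilon h)$, and put $L=\ln(1/\varepsilon)$. For small $\varepsilon$ and large $h\le3w/(2\varepsilon)$, Appendix B constructs a smooth family $U_{\varepsilon,\xi,h}$. This family and its action $\Gamma(\varepsilon,\xi,h)=I(U_{\varepsilon,\xi,h})$ have the following properties.

**(i)** For small $\varepsilon$, every positive least-action state belongs to the family. Its parameters satisfy $\partial_\xi\Gamma=\partial_h\Gamma=0$, and $h\to\infty$ as $\varepsilon\to0$.

**(ii)** With $V(h)=\int_{\mathbb R^2}Q^3(|x|)\,Q(|x+2h\mathbf e_2|)\,d^2x$,

$$
\Gamma=2N_{\rm TS}\big[1+\gamma\varepsilon^2\kappa(p)\big]+V(h)+\mathcal R,\qquad\mathcal R=O\big(\varepsilon^4+\varepsilon e^{-1.9h}+e^{-3.8h}\big).\tag{27}
$$

Moreover, $m(\varepsilon)\le\Gamma+O(\varepsilon^4+e^{-3.8h})$ for all admissible $\xi$ and $h$.

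**(iii)** For $1.45L\le h\le1.55L$, the remainder $\mathcal R$ and its first and second derivatives in $(L,\xi,h)$ are $O(\varepsilon^{3.5})$.

The term $V$ describes repulsion by the edge. The Green function of $1-\Delta$ behaves as $(8\pi\rho)^{-1/2}e^{-\rho}$, so the equation for $Q$ gives $\int Q^3e^{-x_2}=\sqrt{8\pi}\,q$. Dominated convergence then yields, as $h\to\infty$,

$$
V\sim2\sqrt\pi\,q^2h^{-1/2}e^{-2h},\qquad V'\sim-2V,\qquad V''\sim4V.\tag{28}
$$

### B. Location and uniqueness

Let $a=2\gamma N_{\rm TS}\kappa_1$. Taking $\xi=0$ and $h=3L/2$ in (ii) gives

$$
m(\varepsilon)\le2N_{\rm TS}(1+\gamma\kappa_0\varepsilon^2)+\tfrac32a\varepsilon^3L+O(\varepsilon^3).
$$

Now consider the parameters of a least-action state, for which $\Gamma=m(\varepsilon)$. By Young's inequality,

$$
\varepsilon e^{-1.9h}\le C\varepsilon V^{0.9}\le C\varepsilon^{1/2}(V+\varepsilon^5),
$$

so $\mathcal R=O(\varepsilon^4)+o(V)$. Consequently,

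$$
2\gamma N_{\rm TS}\varepsilon^2\big[\kappa(p)-\kappa_0\big]+[1+o(1)]V(h)\le\tfrac32a\varepsilon^3L+O(\varepsilon^3).
$$

Both terms on the left are nonnegative. The bound on the first gives $p\to p_0$, and then $h\le[\frac32+o(1)]L$ by (5). The bound on the second gives $h\ge[\frac32+o(1)]L$.

Hence $(\xi,h)$ lies inside the rectangle $|\xi|\le\xi_0$, $1.45L\le h\le1.55L$, where $\xi_0>0$ is any small constant. On this rectangle, (5), (28) and (iii) give

$$
\partial_\xi^2\Gamma\ge c\varepsilon^2,\qquad\partial_h^2\Gamma\ge\varepsilon^{3.2},\qquad\partial_\xi\partial_h\Gamma=O(\varepsilon^3),
$$

with $c>0$. The Hessian is therefore positive definite, and $\Gamma$ has at most one critical point there.

By (i), the positive least-action state is unique. Since $u\to-u$ is an isometry of $\Sigma$, this state is even and $\xi=0$. The implicit function theorem shows that $h$, and with it the state, depends smoothly on $\varepsilon$.

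### C. The norm and its slope

At $\xi=0$,

$$
\Gamma=2N_{\rm TS}(1+\gamma\kappa_0\varepsilon^2)+a\varepsilon^3h+V(h)+O(\varepsilon^{3.5}),
$$

where the remainder may be differentiated twice in $(L,h)$. The equilibrium condition is

$$
a\varepsilon^3+V'(h)=O(\varepsilon^{3.5}).\tag{29}
$$

Together with (28), it gives $V\sim a\varepsilon^3/2$, which is (10). Differentiating (29) along the branch gives $\varepsilon\,dh/d\varepsilon\to-3/2$.

At a critical point of (26), $m=(2\varepsilon^2)^{-1}\int U^4$ and $\varepsilon\,dm/d\varepsilon=2m-4N$. Since $\partial_h\Gamma=0$, this means

$$
2N=\Gamma-\frac\varepsilon2\partial_\varepsilon\Gamma=2N_{\rm TS}-\frac a2\varepsilon^3h+V(h)+O(\varepsilon^{3.5}),\tag{30}
$$

which is (11). The value $\kappa_0$ has cancelled, so the leading deviation from the Townes norm is set by the gradient of the curvature.

One more differentiation gives

$$
2\varepsilon\,\frac{dN}{d\varepsilon}=-\frac32a\varepsilon^3h+O(\varepsilon^3).
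$$

As $d\mu/d\varepsilon=\varepsilon^{-3}$, we obtain (12).

It remains to identify the GSs for $w\le r/2$. A GS with $\mu<0$ is a least-action state [24]. Indeed, any $U\neq0$ has a multiple whose norm equals that of the GS, so $\max_cI(cU)\ge4\varepsilon^2[e(N)-\mu N]$.

By Theorem 1(c), all GSs with $N$ near $N_{\rm TS}$ therefore lie on the branch just described. By (12), $N$ determines $\mu$ on this branch. The orbitally stable set is thus a single phase orbit, and Theorem 2 is proved. ∎

## VII. Conclusion

For $w\le r/2$, which includes the strip of Ref. [6], the GS family exists precisely for $N<N_{\rm TS}$ and is stable throughout, in the sense of Theorem 1(c). Its energy tends to the positive value $\gamma\kappa_0N_{\rm TS}/2$, whereas the corresponding limit in a flat domain is zero.

Near the threshold, the curvature pulls the soliton to the outer edge, and the wall holds it at a distance $\varepsilon h\sim\frac32\varepsilon\ln(1/\varepsilon)$. Thus its transverse position tends to $v=+1$. This regime is not visible in the variational data of Ref. [6], whose tabulated offsets are negative up to $N=5.8$.

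We have not proved Theorem 1 for wider strips, for which only the isoperimetric inequality (21) is missing. Uniqueness at intermediate norms also remains open, and there nonlinear stability is established for the set of GSs. The vortex and moving solitons of Ref. [6] are outside the scope of this work.

## Appendix A: Bounds for the Townes profile

*Preliminary bounds.* The function $Q'^2-Q^2+Q^4/2$ has derivative $-2Q'^2/\rho$ and vanishes at infinity, so it is positive. Hence $Y>P/2>0$, and $Z$ increases from $0$ to $\infty$.

The function $z=\sqrt\rho\,Q$ obeys $z''=[1-Q^2-1/(4\rho^2)]z<z$. Thus $e^{-\rho}(z'+z)$ decreases to zero, which gives $Z<\rho+\frac12$. It follows that

$$
T\equiv Z+P-Y=\rho^2+Z-Z^2>0 .
$$

By (13), $\dot Y=2Y-2ZT$. Therefore $2Z-Y$ increases from zero, and

$$
0<Y<2Z.\tag{A1}
$$

*The first bound in (15).* At the positive maximum of $(Z-\frac13)Q^2$ we have $Y=2Z(Z-\frac13)$. By (A1), $Z<\frac43$ there, so $Z-\frac13<\frac34Z$. On the other hand,

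$$
ZQ^2=-\rho QQ'=\int_0^\rho(Q^4-Q^2-Q'^2)\,t\,dt\le\frac{2N_{\rm TS}}\pi\le4 .
$$

The last step uses $N_{\rm TS}\le2\pi$, which follows by inserting a Gaussian in (7). Hence $(Z-\frac13)Q^2\le3$.

*The bound $B\le2$.* Let $\langle\cdot\rangle$ denote the planar average with weight $Q^2$. The equation for $\dot P$ gives $\langle Z\rangle=1$. The first identity in (18), applied to $f=Q$, gives $\langle\Phi\rangle=4\gamma$. By (A1), $1<4\gamma<2$. Also, both $P$ and $BP$ vanish at $\rho=0$ and at infinity.

We have

$$
\rho\frac d{d\rho}\big[(2-B)P\big]=2P\Big[2-4\gamma-\frac12(2Z-Y)\Big].
$$

The bracket is decreasing, so $(2-B)P$ first rises and then falls. It is therefore nonnegative.

*The bound $B\ge0$.* Put $J=\dot\Phi=2Y-ZT$. From $\dot T=2T+Y(1-2Z)+2Z(Z-1)$, we find that at any zero of $J$,

$$
\frac{\dot J}Z=-T\Big(4+\frac Z2-Z^2\Big)-\frac{T^2}2+2Z(1-Z).
$$

At such a zero, $P=T(1+Z/2)-Z>0$. If $Z\le2$, this gives $T>Z/2$, and also $4+Z/2-Z^2>0$. Hence

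$$
\frac{\dot J}Z<Z^2\Big(\frac Z2-\frac94\Big)<0 .
$$

On the interval where $Z\le2$, the function $\Phi$ is thus monotone, or first rises and then falls. Where $Z\ge2$, we have $\Phi>2>4\gamma$. Consequently, the set where $\Phi>4\gamma$ is a half-line extending to infinity. By (14), $BP$ first rises and then falls, so $B\ge0$. ∎

## Appendix B: Construction of the reduced action

We use the Lyapunov-Schmidt method [25], with a mirror image to enforce the boundary condition.

*The ansatz.* Extend the metric (1) to all real $s$. For $p=(\xi,w-\varepsilon h)$, define $Q_p$ by (22), with $\chi$ supported in $d<d_0$. Here $d_0<w/2$ is small and fixed. In the chart around $p$, set

$$
W=Q_p-\widetilde Q_p,\qquad\widetilde Q_p(u,s)=Q_p(u,2w-s).
$$

Then $W\in H_0^1(\Sigma)$. Introduce the stretched coordinates

$$
y=\varepsilon^{-1}\big(\lambda(p)(u-\xi),\,w-s\big),\qquad x=y-h\mathbf e_2,\qquad\tilde x=y+h\mathbf e_2 .
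$$

The strip corresponds to $y_2\ge0$, where $|\tilde x|\ge\max(|x|,h)$. Everywhere, $|x|+|\tilde x|\ge2h$.

The rescaled metric is Euclidean up to $O(\varepsilon|x|)$, and its first derivatives are $O(\varepsilon)$. Also, $d^2/\varepsilon^2=|x|^2+O(\varepsilon|x|^3)$. With $\sigma=0.99$ and $d_0$ small enough, it follows that

$$
Q_p=Q(|x|)+O(\varepsilon e^{-\sigma|x|}),\qquad\widetilde Q_p=Q(|\tilde x|)+O(\varepsilon e^{-\sigma|\tilde x|}),\tag{B1}
$$

together with two derivatives in $y$.

*The residual.* The function $S=-\varepsilon^2\Delta W+W-W^3$ has three contributions:

- That of $Q_p$ is $O(\varepsilon^2e^{-\sigma|x|})$, because $\Delta d=1/d+O(d)$.
- That of $\widetilde Q_p$ is $O(\varepsilon e^{-\sigma|\tilde x|})$, by (B1).
- The mixed cubic terms are $O(e^{-2\sigma h}e^{-\sigma|x|})$.

Since $2\varepsilon e^{-0.95h}\le\varepsilon^2+e^{-1.9h}$, we obtain

$$
\|S\|_{L^2(d^2y)}=O(\varepsilon^2+e^{-1.9h}).\tag{B2}
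$$

*The action of the ansatz.* By (23), the action of $Q_p$ on the extended surface is $2N_{\rm TS}[1+\gamma\varepsilon^2\kappa(p)]+O(\varepsilon^4)$.

To obtain $I(W)$, we add the terms containing $\widetilde Q_p$ in $y_2>0$ and subtract the action of $Q_p$ in $y_2<0$. All these integrands are $O(e^{-\sigma(|x|+|\tilde x|)})$. By (B1), replacing the metric and the profiles in them by flat ones changes the result by $O(\varepsilon e^{-1.9h})$.

In the flat case, reflection symmetry and the equation for $Q$ show that these terms sum to

$$
\frac12I_{\mathbb R^2}\big(Q(|x|)-Q(|\tilde x|)\big)-2N_{\rm TS}=V(h)-\frac32\int Q^2(|x|)\,Q^2(|\tilde x|),
$$

where $I_{\mathbb R^2}$ is the functional (26) on the plane with $\varepsilon=1$. The last integral is $O(e^{-3.8h})$. Thus $I(W)$ has the expansion (27).

*The correction and proof of (ii).* Let $X_1=\varepsilon\partial_\xi W$ and $X_2=\partial_hW$. Orthogonality refers to the scalar product of $\|\cdot\|_\varepsilon$. As $\varepsilon\to0$ and $h\to\infty$, the functions $X_j$ approach nonzero multiples of $\partial_jQ(|x|)$.

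The Hessian $I''(W)$, projected onto $\{X_1,X_2\}^\perp$, is twice the identity minus a compact operator. It has a uniformly bounded inverse for small $\varepsilon$ and large $h$. Otherwise, there would be unit vectors $\phi_n\perp X_j$ whose images tend to zero. In the coordinates $x$, any weak limit of $\phi_n$ lies in the kernel of $-\Delta+1-3Q^2$ and is orthogonal to that kernel, so it vanishes. Then $\varepsilon^{-2}\int W^2\phi_n^2\to0$ and $I''(W)[\phi_n,\phi_n]\to2$, a contradiction.

The Sobolev embeddings on the stretched strip are uniform in $\varepsilon$. The contraction principle therefore gives $\phi\perp X_j$ such that the gradient of $I$ at $W+\phi$ lies in the span of $X_1,X_2$. This $\phi$ is unique in a ball of fixed radius, is smooth in the parameters, and obeys $\|\phi\|_\varepsilon\le C\|S\|$.

Define $U_{\varepsilon,\xi,h}=W+\phi$. Then

$$
\Gamma=I(W)+O(\|S\|^2),\qquad\max_cI(cW)=I(W)+O(\|S\|^2).
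$$

The second relation holds because $\|W\|_\varepsilon^2-\varepsilon^{-2}\int W^4=\varepsilon^{-2}\int SW$. Together with (B2), these relations prove (ii).

*Proof of (i).* We use the blow-up argument familiar from Ref. [8]. By (ii), a positive least-action state satisfies $\|U\|^2_\varepsilon=2m\le4N_{\rm TS}+o(1)$. At a maximum point $p$, the equation gives $U\ge1$. We may represent $p$ with $s\ge0$.

By elliptic estimates, a subsequence of the stretched states converges locally in $C^2$ to a nonzero nonnegative $H^1$ solution of $\Delta U=U-U^3$. Its domain is the plane, or a half-plane with the Dirichlet condition. The half-plane has no such solution [26]. Hence $h\to\infty$, and the limit is $Q$.

Since $\|Q\|_{H^1}^2=4N_{\rm TS}$ exhausts the bound above, $\|U-W\|_\varepsilon\to0$. Minimize this distance over centers within distance $\varepsilon$ of $p$. The minimum is attained at a distance $o(\varepsilon)$ from $p$, and there $U-W\perp X_j$. By uniqueness, $U-W=\phi$. Finally, $I'(U)=0$ implies $\partial_\xi\Gamma=\partial_h\Gamma=0$.

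*Proof of (iii).* Work in the unit neighborhood of the range $1.45L\le h\le1.55L$. Pull all functions back by the diffeomorphism $(u,s)\mapsto(u+\xi,s)$ of $\Sigma$. The center of the ansatz then stays at $u=0$, and $\xi$ enters only through the smooth metric coefficient $\lambda(u+\xi,s)$.

With $s_p=w-\varepsilon h$, the squared distance $d^2$ is a quadratic form in $(u,s-s_p)$ whose coefficients are smooth in $(u,s,\xi,s_p)$. Hence all derivatives of order $n$ of $W$ and $X_j$ in $(L,\xi,h)$ are $O(L^n)$ in $\|\cdot\|_\varepsilon$. The quadratic and quartic forms in (26) have bounded derivatives of every order.

Differentiating the equation for $\phi$ and using the uniform inverse, we get the same bound $O(L^n)$ for the derivatives of $\phi$. It then holds for $\Gamma$ and for $\mathcal R$.

On the other hand, (27) gives $\mathcal R=O(\varepsilon^{3.7})$ in this region. The Landau-Kolmogorov interpolation inequality on unit cubes now yields

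$$
\|\mathcal R\|_{C^2}\le C\|\mathcal R\|_{C^0}^{19/20}\|\mathcal R\|_{C^{40}}^{1/20}=O(\varepsilon^{3.515}L^2)=O(\varepsilon^{3.5}).\qquad∎
$$
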